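\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the components of the distance-three commuting variety}
\author{Claude}
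\date{Autonomous unpublished manuscript}

\begin{abstract}
The pairs of $n\times n$ matrices at distance at most three in the commuting graph over an algebraically closed field form an affine variety. We determine all its irreducible components and their dimensions, for every $n\ge3$ and in every characteristic. The variety has dimension $2n^2-2$ and is irreducible only for $n=3$. For even $n\ge8$ it has components on which neither matrix has simple spectrum. We also show that, for rational matrices, deciding membership in this variety is NP-hard.
\end{abstract}

\keywords{Commuting variety, Commuting graph, Centralizer, Irreducible component, Matrix pencil, NP-completeness.}
\subjclass[2020]{15A27, 14M99, 05C12, 68Q17}

\maketitle

\section{Introduction and preliminaries}

A relation between matrices can often be understood through the geometry of the set of all pairs which satisfy it. The classical case is commutativity. Motzkin and Taussky~\cite{MT} and Gerstenhaber~\cite{Ger} proved that the commuting pairs over an algebraically closed field form an irreducible variety, so every commuting pair is a limit of simultaneously diagonalizable ones.

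The commuting graph leads to weaker relations, in which two matrices are joined by a short chain of successively commuting non-scalar matrices. Over an algebraically closed field, and for size $n\ge3$, this graph has diameter four by a theorem of Akbari, Mohammadian, Radjavi, and Raja~\cite{AMRR}. Dolinar, Kuzma, and Oblak~\cite{DKO} showed that only nonderogatory matrices can be at distance four, and that any two nonderogatory matrices have conjugates at this distance.

Elyze, Guterman, Morrison, and \v{S}ivic~\cite{EGMS} introduced the corresponding higher-distance commuting varieties. They proved that, over an algebraically closed field, the pairs at distance at most $k$ form a variety for each $k$, and they found its dimension and irreducible components for $k=2$. Since $k=1$ is classical and $k\ge4$ gives the whole space, only $k=3$ remains. To our knowledge, neither the components nor the dimension of this variety were known for general $n$.

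In this paper we settle the remaining case (Theorem~\ref{thm:main}). There are three kinds of components. One component has codimension two and comes from chains through rank-one matrices. Next, each decomposition $n=a+b+c+d$ into positive integers, taken up to an evident symmetry, gives a component of codimension $2(ad+bc)$, which comes from chains through idempotents. Finally, for even $n\ge8$ there are components which come from chains through square-zero matrices. Thus, in contrast with the Motzkin--Taussky theorem, a pair at distance three need not be a limit of such pairs with simple spectra. We then show that it is NP-hard to distinguish distance three from distance four (Theorem~\ref{thm:np}), whereas distance at most two is decided by linear algebra. We end by listing the components in small sizes.

From~\cite{DKO} we take the technique of replacing the inner vertices of a path by idempotent or square-zero matrices, which are the non-scalar matrices with maximal centralizers up to scaling and scalar shifts (see also~\cite{Semrl}), and of excluding paths by placing eigenvectors in general position. We also use the classical description of the modules over $\FF[x,y]/(x^2,y^2)$ by matrix pencils, cf.~\cite{HR}. The components of the varieties of these modules were studied in~\cite{RRS}. Our deformation problem differs from theirs, because we must keep track of the two ranks and must allow square-zero matrices to deform into multiples of idempotents.

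We now fix the notation. Throughout, $\FF$ is an algebraically closed field, $n\ge3$, and topological terms refer to the Zariski topology. We write $I$ for an identity matrix, $A^{\tr}$ for the transpose of $A$, $\C(A)$ for its centralizer, and $\C(A)^\times$ for the group of units of $\C(A)$. This group is an irreducible variety. If $A$ is nonderogatory, then $\C(A)=\FF[A]$. The \emph{distance-three commuting variety} is the set $\cD_n$ of all $(A,B)\in M_n(\FF)^2$ for which there are non-scalar $X,Y\in M_n(\FF)$ with
$$AX=XA,\qquad XY=YX,\qquad YB=BY.$$
It is closed, since $X$ and $Y$ may be taken in the projective space of $M_n(\FF)/\FF I$.

Call a non-scalar matrix $X$ \emph{basic} if $X^2=\alpha X$ for some scalar $\alpha$. Such a matrix is square-zero or a multiple of an idempotent, and in both cases
\begin{equation}\label{eq:cent}
\dim\C(X)=r^2+(n-r)^2,\qquad r=\rk X.
\end{equation}
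A \emph{bridge} for $(A,B)$ is a commuting pair $(X,Y)$ of basic matrices with $X\in\C(A)$ and $Y\in\C(B)$. For every non-scalar $X$ the algebra $\FF[X]$ contains a basic matrix: a spectral idempotent if $X$ has more than one eigenvalue, and the last nonzero power of $X-\lambda I$ if $\lambda$ is its only eigenvalue. Hence $(A,B)\in\cD_n$ if and only if $(A,B)$ has a bridge.

Direct sums, transposes and similarity of pairs are always taken simultaneously. A commuting pair of idempotents is similar to
\begin{equation}\label{eq:PQ}
(P,Q)=(I_a\oplus I_b\oplus0_c\oplus0_d,\ I_a\oplus0_b\oplus I_c\oplus0_d).
\end{equation}
To describe commuting square-zero pairs, put
$$J_\eps=\begin{bmatrix}\eps&1\\0&0\end{bmatrix},\qquad J=J_0,$$
so that $J_\eps^2=\eps J_\eps$, and define
$$\Lambda=(J\otimes I_2,\ I_2\otimes J),\qquad R(\lambda)=(J,\lambda J),\qquad R(\infty)=(0_2,J).$$
To a pencil, that is, to two rectangular matrices $C,G$ of the same size, we attach the pair
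\begin{equation}\label{eq:pencil}
\left(\begin{bmatrix}0&C\\0&0\end{bmatrix},\ \begin{bmatrix}0&G\\0&0\end{bmatrix}\right).
\end{equation}

Suppose that $X^2=Y^2=0$ and $XY=YX$. A vector $v$ with $XYv\ne0$ generates a copy of $\Lambda$. This copy is a direct summand, because the algebra $\FF[x,y]/(x^2,y^2)$ is self-injective. If $XY=0$, then $\im X+\im Y\subseteq\Ker X\cap\Ker Y$. Consequently, $(X,Y)$ is similar to the direct sum of $\rk XY$ copies of $\Lambda$ and a pair~\eqref{eq:pencil}.

By Kronecker's theorem~\cite[Chapter~XII]{Gant}, every pencil is equivalent to a direct sum of regular and singular blocks. In a regular block one matrix is the identity and the other is a Jordan cell. A singular block is, up to transposition, the unique pencil of size $j\times(j+1)$, $j\ge0$, all of whose nontrivial linear combinations have rank~$j$. We denote the attached pair of size $2j+1$ by $L_j$. The transposed block gives $L_j^{\tr}$.

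Finally, let $\OO=\FF[[\eps]]$ and $\KK=\FF((\eps))$. We will use the standard curve selection lemma. If $f\colon T\to\FF^N$ is a morphism of varieties and $z$ lies in the closure of $f(T)$, then there is a $\KK$-point of $T$ whose image lies in $\OO^N$ and reduces to $z$ modulo $\eps$.

\section{Results}

We first define the varieties which will turn out to be the components. If the idempotents in~\eqref{eq:PQ} are non-scalar, let $\cS(a,b,c,d)$ be the closure of the set of pairs which have a bridge similar to~\eqref{eq:PQ}. Replacing $P$ by $I-P$, or $Q$ by $I-Q$, shows that the four quadruples
\begin{equation}\label{eq:sym}
(a,b,c,d),\quad(c,d,a,b),\quad(b,a,d,c),\quad(d,c,b,a)
\end{equation}
give the same variety. We put $\cR=\cS(0,1,1,n-2)$.

For integers $k\ge1$ and $t,l,m\ge0$ with $4k+2(t+l+m)=n$, let $\cN(k,t,l,m)$ be the closure of the set of pairs which have a bridge similar to
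\begin{equation}\label{eq:nil}
\Lambda^{\oplus k}\oplus R(\lambda_1)\oplus\dots\oplus R(\lambda_t)\oplus R(0)^{\oplus l}\oplus R(\infty)^{\oplus m}
\end{equation}
for some $\lambda_1,\dots,\lambda_t\in\FF\setminus\{0\}$. A pair $(X,Y)$ of this form satisfies
\begin{equation}\label{eq:ranks}
\rk X=\tfrac n2-m,\qquad \rk Y=\tfrac n2-l,\qquad \rk XY=k.
\end{equation}

The first three lemmas show that these varieties are irreducible and cover~$\cD_n$.

\begin{lemma}\label{lem:family}
Let $(X_\tau,Y_\tau)$ be commuting pairs of basic matrices which depend regularly on a point $\tau$ of an irreducible variety $T$. Suppose that $\rk X_\tau$ and $\rk Y_\tau$ are constant. Then
$$\{(\tau,A,B);\ A\in\C(X_\tau),\ B\in\C(Y_\tau)\}$$
is irreducible. If a closed set contains $\C(X_\tau)\times\C(Y_\tau)$ for all $\tau$ in a nonempty open subset of $T$, then it does so for all $\tau\in T$.
\end{lemma}

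\begin{proof}
By~\eqref{eq:cent}, the linear equations for $(A,B)$ have constant rank. So the displayed set is a vector bundle over $T$, and its part over a nonempty open subset of $T$ is dense.
\end{proof}

In particular, $\cS(a,b,c,d)$ and $\cN(k,t,l,m)$ are irreducible closed subsets of~$\cD_n$.

\begin{lemma}\label{lem:R}
The following are equivalent for $(A,B)\in M_n(\FF)^2$.
\begin{itemize}
\item[(i)] $(A,B)\in\cR$.
\item[(ii)] $(A,B)$ has a bridge $(X,Y)$ with $XY=0$.
\item[(iii)] $(A,B)$ has a bridge $(X,Y)$ with $XY=0$ and $\rk X=\rk Y=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Rank-one matrices form a projective variety up to scalars, so (iii) is a closed condition. Hence (i) implies (iii), which trivially implies (ii).

Assume (ii). Choose an eigenvector $u\in\im X$ of $A$, with eigenvalue $\lambda$. Since $X$ intertwines the actions of $A$ on $\FF^n/\Ker X$ and on $\im X$, there is a nonzero row $f^{\tr}$ which vanishes on $\Ker X$ and satisfies $f^{\tr}A=\lambda f^{\tr}$. Then $uf^{\tr}\in\C(A)$. Construct $vg^{\tr}\in\C(B)$ from $Y$ in the same way. From $XY=YX=0$ we get
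\begin{equation}\label{eq:orth}
f^{\tr}v=0,\qquad g^{\tr}u=0.
\end{equation}
The quadruples of nonzero vectors satisfying~\eqref{eq:orth} form an open subset of a product of two irreducible quadrics. On the nonempty open subset where $f^{\tr}u\ne0$ and $g^{\tr}v\ne0$, the matrices $uf^{\tr}$ and $vg^{\tr}$ are multiples of orthogonal rank-one idempotents. Now (i) follows from Lemma~\ref{lem:family}.
\end{proof}

\begin{lemma}\label{lem:cover}
The variety $\cD_n$ is the union of $\cR$, the varieties $\cS(a,b,c,d)$ with $a,b,c,d\ge1$, and the varieties $\cN(k,t,l,m)$ with $k\ge1$ and $t\ge2$.
\end{lemma}

\begin{proof}
Call a commuting pair $(X,Y)$ of basic matrices \emph{covered} if the stated union contains $\C(X)\times\C(Y)$. We have to show that every such pair is covered. This property is not affected by similarity or by rescaling $X$ and $Y$.

\smallskip
{\bf Case 1.} Both matrices are idempotent, so the pair is~\eqref{eq:PQ}. If $a,b,c,d\ge1$, it is covered by definition. Otherwise, we can achieve $PQ=0$ by passing to complementary idempotents, and Lemma~\ref{lem:R} applies.

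\smallskip
{\bf Case 2.} One matrix is idempotent and the other is square-zero. Put the second one in Jordan form on the image and on the kernel of the first, and replace each of its cells $J$ by $J_\eps$. The ranks stay constant, and for $\eps\in\FF\setminus\{0\}$ we are in Case~1 after rescaling. So the pair is covered by Lemma~\ref{lem:family}.

\smallskip
{\bf Case 3.} Both matrices are square-zero. By Lemma~\ref{lem:R} we may assume that $k=\rk XY\ge1$. Decompose the pair as in Section~1. We make two reductions with the help of Lemma~\ref{lem:family}.

First, add $\eps\diag(0,\delta_2,\dots,\delta_q)$ to the Jordan cell of each regular block of size $q$, where the $\delta_i$ are distinct and nonzero. For $\eps$ in an open neighbourhood of $0$ the ranks are unchanged, and for $\eps\ne0$ the cell becomes diagonalizable. So we may assume that all regular blocks have size one.

Second, suppose that both $L_j$ and $R(\lambda)$, with $\lambda\ne0,\infty$, occur as summands. Their sum is attached to two $(j+1)\times(j+2)$ matrices of full rank. The pairs of full-rank matrices of this size form an irreducible variety. Those for which all nontrivial linear combinations have full rank form a nonempty open subset. So we may replace $L_j\oplus R(\lambda)$ by $L_{j+1}$, and likewise $L_j^{\tr}\oplus R(\lambda)$ by $L_{j+1}^{\tr}$. We repeat this as long as possible.

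Let $t$ be the number of remaining summands $R(\lambda)$ with $\lambda\ne0,\infty$. If $t\ge2$, then there are no singular blocks, so the pair has the form~\eqref{eq:nil} and is covered. Let $t\le1$. If $t=1$, rescale $Y$ so that $\lambda=1$; this does not change the similarity types of the other summands. By Case~1 and Lemma~\ref{lem:family}, it now suffices to include each summand, at $\eps=0$, in a family of commuting pairs $(X_\eps,Y_\eps)$ with constant ranks and
$$X_\eps^2=\eps X_\eps,\qquad Y_\eps^2=\eps Y_\eps.$$
For $\Lambda$, $R(0)$, $R(1)$ and $R(\infty)$, replace $J$ by $J_\eps$. For $L_0$, take the zero family.

Consider $L_j$ with $j\ge1$. Let $e_0,\dots,e_j$ and $f_1,\dots,f_j$ be bases of $\FF^{j+1}$ and $\FF^j$, and put $e_{j+1}=0$ and $f_0=f_{j+1}=0$. Define
$$Ce_i=f_i,\qquad
P_0e_i=\begin{cases}e_{i+1},&i\text{ even},\\ e_i,&i\text{ odd},\end{cases}\qquad
Q_0f_i=\begin{cases}f_i,&i\text{ even},\\ f_{i+1},&i\text{ odd}.\end{cases}$$
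Then $P_0$ and $Q_0$ are idempotents with $\rk P_0+\rk Q_0=j$. The matrix $G=Q_0C-CP_0$ satisfies $Ge_i=(-1)^i(f_i-f_{i+1})$. Hence $C$ and all the matrices $G-\lambda C$ are surjective, so the pencil $(C,G)$ gives $L_j$. Put
$$X_\eps=\begin{bmatrix}\eps I_j&C\\0&0\end{bmatrix},\qquad
Y_\eps=\begin{bmatrix}\eps Q_0&G\\0&\eps P_0\end{bmatrix},\qquad
S=\begin{bmatrix}I_j&\eps^{-1}C\\0&I_{j+1}\end{bmatrix}.$$
For $\eps\ne0$ we have $X_\eps=\eps S^{-1}(I_j\oplus0)S$ and $Y_\eps=\eps S^{-1}(Q_0\oplus P_0)S$. Thus both matrices have rank $j$ for every $\eps$, and the family is as required. Its transpose serves for $L_j^{\tr}$.
\end{proof}

To see that no member of this union can be omitted, we need pairs whose bridge is essentially unique. In the next two proofs we use the following fact: if $0<\rho<\dim V$, then the idempotents of rank $\rho$ generate the algebra $\End(V)$. Indeed, every nilpotent of rank one is a difference of two such idempotents.

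\begin{lemma}\label{lem:uniqueS}
Let $(P,Q)$ be the pair~\eqref{eq:PQ} with $a,b,c,d\ge1$. There is a pair $(A,B)\in\C(P)\times\C(Q)$ such that, in each of its bridges, the first matrix is a multiple of $P$ or $I-P$ and the second is a multiple of $Q$ or $I-Q$.
\end{lemma}

\begin{proof}
For non-scalar diagonal idempotents $E,E'$, the condition that $gEg^{-1}$ commutes with $hE'h^{-1}$ defines a closed subset of $\C(P)^\times\times\C(Q)^\times$. There are finitely many such subsets. Choose $(g,h)$ outside all those which are proper, and let $A=g\Delta g^{-1}$ and $B=h\Delta h^{-1}$, where $\Delta$ is diagonal with distinct diagonal entries.

Up to scalar multiples, a bridge for $(A,B)$ has the form $(gEg^{-1},hE'h^{-1})$. Let $\cA$ be the unital algebra generated by the $\C(P)^\times$-conjugates of $E$, and let $\cB$ be the one generated by the $\C(Q)^\times$-conjugates of $E'$. By the choice of $(g,h)$, these two algebras commute.

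Suppose that $E\ne P,I-P$. Then $E$ is non-scalar on one eigenspace $V$ of $P$, and the restrictions of the elements of $\cA$ to $V$ exhaust $\End(V)$. The elements of $\cA$ which vanish on the other eigenspace therefore form an ideal of $\End(V)$. This ideal contains the differences of the $(\GL(V)\oplus I)$-conjugates of $E$, so it is nonzero. Thus $\End(V)\oplus0\subseteq\cA$.

It follows that $P\in\cA$ whatever $E$ is, and by symmetry $Q\in\cB$. Since $Q$ is non-scalar on both eigenspaces of $P$, it does not commute with $\End(V)\oplus0$. Hence $E\in\{P,I-P\}$, and likewise $E'\in\{Q,I-Q\}$.
\end{proof}

\begin{lemma}\label{lem:uniqueN}
Let $(X,Y)$ be a pair~\eqref{eq:nil} with $k\ge1$, and let $r=\rk X$ and $s=\rk Y$. There is a pair $(A,B)\in\C(X)\times\C(Y)$ with the following properties.
\begin{itemize}
\item[(i)] $A$ has $r$ double and $n-2r$ simple eigenvalues, and $B$ has $s$ double and $n-2s$ simple eigenvalues.
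\item[(ii)] Every bridge for $(A,B)$ consists of a multiple of $X$ and a multiple of~$Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U=\im X$, $U'=\im Y$ and $W=\im XY$. Then
$$YU=XU'=W\subseteq U\cap U',\qquad \dim W=k,\qquad\dim(U\cap U')=k+t,$$
and $r,s\ge2k+t$. Let $A_0$ be obtained from $X$ by adding distinct scalars to its Jordan cells. It is nonderogatory, its centralizer $\FF[A_0]$ has finitely many idempotents, and the nilpotent elements of $\FF[A_0]$ form the ideal $X\FF[A_0]$. Construct $B_0$ from $Y$ in the same way. We take
$$A=gA_0g^{-1},\qquad B=hB_0h^{-1},\qquad(g,h)\in\C(X)^\times\times\C(Y)^\times.$$
Then (i) holds. We will prove (ii) for generic $(g,h)$, that is, on a nonempty open set. Note that the restriction maps $\C(X)^\times\to\GL(U)$ and $\C(Y)^\times\to\GL(U')$ are surjective.

\smallskip
{\bf Step 1.} Let $E\in\C(X)$ be a non-scalar idempotent, and let $\cA$ be the unital algebra generated by its $\C(X)^\times$-conjugates. We claim that
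\begin{equation}\label{eq:ideal}
DX\in\cA\qquad\text{for every }D\in\End(U).
\end{equation}
Suppose first that $E|_U$ is non-scalar. Then the restrictions of the elements of $\cA$ to $U$ exhaust $\End(U)$, so the maps $D$ with $DX\in\cA$ form an ideal of $\End(U)$. Conjugation by $I+DX\in\C(X)^\times$ changes $E$ by $(DE|_U-E|_UD)X$. Hence this ideal is nonzero, and~\eqref{eq:ideal} follows.

If $E|_U$ is scalar, we may assume that $EX=XE=0$, after replacing $E$ by $I-E$ if necessary. For arbitrary $T,T'\in M_n(\FF)$, the matrices $XTE$ and $ET'X$ have square zero and commute with $X$. Conjugation by $I+XTE$ and by $I+ET'X$ changes $E$ by $XTE$ and by $-ET'X$, respectively. So $\cA$ contains the products $XTET'X$. These span $XM_n(\FF)X=\End(U)X$, which proves the claim.

\smallskip
{\bf Step 2.} Generically, no bridge contains a multiple of an idempotent. By symmetry, it suffices to consider bridges whose first matrix is $gEg^{-1}$, with $E\in\FF[A_0]$ a non-scalar idempotent. If the second matrix is a multiple of an idempotent, then $gEg^{-1}$ commutes with $hE'h^{-1}$ for some non-scalar idempotent $E'\in\FF[B_0]$. If it is square-zero, then $gEg^{-1}$ preserves its image $hV$, where $V$ is spanned by a nonempty set of eigenvectors of $B_0|_{U'}$.

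These are finitely many closed conditions on $(g,h)$, so it suffices to show that none holds identically. If the first did, then $\cA$ would commute with $Y$, by Step~1 applied to $E'$ and $Y$. If the second did, then $\cA$ would preserve $\sum_h hV=U'$. In both cases $\cA U'\subseteq U'$. However, \eqref{eq:ideal} and $XU'\ne0$ give $U\subseteq\cA U'$, while $U\not\subseteq U'$ because $YU\ne0=YU'$. This is a contradiction.

\smallskip
{\bf Step 3.} It remains to consider square-zero bridges. Let $u_1,\dots,u_r$ be an eigenbasis of $A|_U$ and $v_1,\dots,v_s$ an eigenbasis of $B|_{U'}$, with dual bases $u_i^*$ and $v_j^*$. All bases of $U$ and $U'$ arise in this way, and the following conditions hold generically.
\begin{itemize}
\item[(a)] Any $k$ of the vectors $Yu_i$ form a basis of $W$, and so do any $k$ of the vectors $Xv_j$.
\item[(b)] Any $k$ of the functionals $u_i^*$ are linearly independent on $W$, and so are any $k$ of the functionals $v_j^*$.
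\item[(c)] $u_i^*(Xv_j)\ne0$ for all $i,j$.
\end{itemize}
A square-zero bridge has the form $(DX,D'Y)$, where $D\in\End(U)$ and $D'\in\End(U')$ are nonzero and diagonal in these bases. By (c),
\begin{equation}\label{eq:comm}
DXD'Y=D'YDX\ne0.
\end{equation}
The image of this matrix lies in $\im D\cap\Ker Y$, so (a) gives $\rk D>k$. Similarly, $\rk D'>k$. Now (a) shows that the two sides of~\eqref{eq:comm} have images $DW$ and $D'W$. Hence
\begin{equation}\label{eq:DW}
DW=D'W\subseteq U\cap U'.
\end{equation}
We have to prove that, generically, $D$ and $D'$ must be scalar.

\smallskip
{\bf Step 4.} Let $k\ge2$, and suppose that $D$ is non-scalar. For any $\gamma\in\FF$, the space $(D-\gamma I)W$ is nonzero by (b) and lies in $\Ker Y$ by~\eqref{eq:DW}. So $\rk(D-\gamma I)>k$ by (a), and then $D-\gamma I$ is injective on $W$ by (b). In particular $DW\ne W$, so $D'$ is non-scalar by~\eqref{eq:DW}. The argument is symmetric in $D$ and $D'$. Thus, unless both are scalar, all the maps $D-\gamma I$ and $D'-\gamma I$ are injective on $W$.

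The restrictions $\delta=D|_W$ and $\delta'=D'|_W$ are injective maps $W\to U\cap U'$ with a common image. Such pairs, with each map taken up to a scalar, form a variety of dimension $kt+2(k^2-1)$. Fix $(\delta,\delta')$ with the injectivity property just found. Each $u_i^*$ vanishes on the $k$-dimensional space $(\delta-\gamma I)W$ for some $\gamma\in\FF$. This confines $u_i^*$ to a subset of codimension at least $k-1$ in $\mathbb P(U^*)$. The same is true for each $v_j^*$. Therefore the dual bases which admit a non-scalar solution of~\eqref{eq:comm} lie in a constructible subset of $\mathbb P(U^*)^r\times\mathbb P(U'^*)^s$ of codimension at least
$$(r+s)(k-1)-kt-2(k^2-1)\ \ge\ 2(k-1)^2+t(k-2)\ >\ 0.$$
Generic bases avoid this subset.

\smallskip
{\bf Step 5.} Let $k=1$. Write $W=\FF z$, and define functionals $\omega$ on $U$ and $\omega'$ on $U'$ by $Yu=\omega(u)z$ and $Xv=\omega'(v)z$. Both sides of~\eqref{eq:comm} have rank one, and after rescaling $D'$ the equation becomes
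\begin{equation}\label{eq:lin}
Dz=D'z,\qquad \omega DX=\omega'D'Y.
\end{equation}
This is a linear system in the diagonal entries of $(D,D')$, and $(I,I)$ is a solution. That its solution space is one-dimensional is an open condition on the bases. So it suffices to find one pair of bases for which this holds.

Start with bases satisfying (a) and (b). Let $N\subseteq\FF^n$ be the sum of the two-dimensional summands in~\eqref{eq:nil}, and put $H=U\cap U'\cap N$. Then
$$U\cap U'=\FF z\oplus H,\qquad\Ker\omega=\FF z\oplus XN.$$
By (b), for each $y\in H$ there are unique diagonal maps $D_y,D'_y$ with $D_yz=D'_yz=y$. The linear map $y\mapsto\omega D_yX|_N$ is injective on $H$. Indeed, if $y$ is in its kernel, then $\omega D_y$ vanishes on $XN$ and on $z$, so it is a multiple of $\omega$. Since $\omega(u_i)\ne0$ for all $i$ by (a), the map $D_y$ is scalar, and $y\in\FF z\cap H=0$.

For $\theta\ne0$, let $S$ act as the identity on the summand $\Lambda$ and as $\theta I$ on $N$. Then $S$ commutes with $X$ and $Y$, and it fixes $z$ and $\omega$. For the bases $(Su_i)$ and $(v_j)$, the system~\eqref{eq:lin} reads
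$$SDz=D'z,\qquad\omega DS^{-1}X=\omega'D'Y,$$
where $D$ is still diagonal in the basis $(u_i)$. Take a solution, and subtract a multiple of $(I,I)$ so that $y=D'z\in H$. Then $D=\theta^{-1}D_y$ and $D'=D'_y$, and the restriction of the second equation to $N$ is
$$\omega D_yX|_N=\theta^2\,\omega'D'_yY|_N.$$
By the injectivity proved above, this forces $y=0$ for all but finitely many $\theta$. For such a $\theta$ the solution space is spanned by $(I,I)$, as required.
\end{proof}

Our last lemma explains the condition $t\ge2$. If a square-zero pair is deformed into multiples of idempotents, each summand $R(\lambda_i)$ prescribes the ratio of their eigenvalues up to sign, and two such prescriptions are in general incompatible.

\begin{lemma}\label{lem:lift}
Let $X,Y\in M_n(\OO)$ commute and satisfy $X^2=\alpha X$ and $Y^2=\beta Y$ with $\alpha,\beta\in\eps\OO$. Suppose that their reduction $(\bar X,\bar Y)$ modulo $\eps$ is a pair~\eqref{eq:nil} in which $t\ge2$ and $\lambda_1^2,\dots,\lambda_t^2$ are distinct. Then $\alpha=\beta=0$, and for each $i$ the pair $(X,Y)$ has a direct summand $R(\tilde\lambda_i)$ with $\tilde\lambda_i\in\lambda_i+\eps\OO$.
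\end{lemma}

\begin{proof}
Fix $i$ and write $\FF^n=M_1\oplus M_2$, where $M_1$ carries $R(\lambda_i)$ and $M_2$ carries the other summands. Choose $v_0$ so that $v_0,\bar Xv_0$ is a basis of $M_1$. On each summand of $M_2$, the matrices $\bar Y+\lambda_i\bar X$ and $\bar Y-\lambda_i\bar X$ have rank equal to half the dimension, and their product is zero. Hence
\begin{equation}\label{eq:exact}
M_2\cap\Ker(\bar Y+\lambda_i\bar X)=(\bar Y-\lambda_i\bar X)M_2.
\end{equation}
For $\lambda,\mu\in\OO$ we have
\begin{equation}\label{eq:factor}
\bigl(Y+\lambda X+(\mu-\beta)I\bigr)(Y-\lambda X-\mu I)=c_1X+c_0I,
\end{equation}
where $c_1=\lambda(\beta-2\mu-\lambda\alpha)$ and $c_0=\mu(\beta-\mu)$.

We construct, by successive approximation, a triple $(v,\lambda,\mu)$ over $\OO$ which reduces to $(v_0,\lambda_i,0)$ and satisfies
\begin{equation}\label{eq:eigen}
(Y-\lambda X-\mu I)v=0.
\end{equation}
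The triple $(v_0,\lambda_i,0)$ solves this modulo $\eps$. Suppose that the left-hand side equals $\eps^jw$, with $j\ge1$ and $w\in\OO^n$. Apply~\eqref{eq:factor} to $v$. Since $v$ and $Xv$ are linearly independent modulo $\eps$, we find that $\eps^j$ divides $c_0$ and $c_1$, and that $(\bar Y+\lambda_i\bar X)\bar w\in M_1$. By~\eqref{eq:exact},
$$\bar w=(\bar Y-\lambda_i\bar X)w'+\lambda'\bar Xv_0+\mu'v_0$$
for some $w'\in M_2$ and $\lambda',\mu'\in\FF$. Then $(v-\eps^jw',\ \lambda+\eps^j\lambda',\ \mu+\eps^j\mu')$ solves~\eqref{eq:eigen} modulo $\eps^{j+1}$. In the limit we obtain an exact solution. Denote its second component by $\tilde\lambda_i$.

For this solution,~\eqref{eq:factor} gives $c_0=c_1=0$. As $\tilde\lambda_i$ is a unit,
$$\beta^2=(\beta-2\mu)^2+4c_0=\tilde\lambda_i^2\alpha^2.$$
This holds for $i=1$ and $i=2$, and $\tilde\lambda_1^2\ne\tilde\lambda_2^2$. Hence $\alpha=\beta=0$.

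Now $c_0=0$ gives $\mu=0$. So $\OO v+\OO Xv$ is invariant, reduces to $M_1$, and carries the pair $R(\tilde\lambda_i)$. Each summand in~\eqref{eq:nil} is similar to its transpose, so the same construction applies to $(X^{\tr},Y^{\tr})$. It gives an invariant rank-two submodule of the dual of $\OO^n$ which reduces to the annihilator of $M_2$. The annihilator of this submodule is invariant under $X$ and $Y$ and reduces to $M_2$. It is therefore a complement of $\OO v+\OO Xv$.
\end{proof}

We can now describe the variety $\cD_n$ completely. Codimensions are taken in $M_n(\FF)^2$.

\begin{theorem}\label{thm:main}
Let $\FF$ be an algebraically closed field and $n\ge3$. The irreducible components of $\cD_n$ are the following.
\begin{itemize}
\item[(i)] The variety $\cR$, of codimension $2$.
\item[(ii)] The varieties $\cS(a,b,c,d)$ with $a,b,c,d\ge1$ and $a+b+c+d=n$, of codimension $2(ad+bc)$.
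\item[(iii)] The varieties $\cN(k,t,l,m)$ with $k\ge1$, $t\ge2$, $l,m\ge0$ and $4k+2(t+l+m)=n$, of codimension $\frac{n^2}4-l^2-m^2+2$.
\end{itemize}
They are pairwise distinct, apart from the identifications~\eqref{eq:sym}.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:family} and~\ref{lem:cover}, these varieties are irreducible and their union is $\cD_n$. We first compute their dimensions.

The similarity class of the pair~\eqref{eq:PQ} has dimension $n^2-a^2-b^2-c^2-d^2$. By~\eqref{eq:cent}, the bundle of Lemma~\ref{lem:family} over this class has fibres of dimension
$$(a+b)^2+(c+d)^2+(a+c)^2+(b+d)^2.$$
So its total dimension is $2n^2-2(ad+bc)$. Its projection to $\cS(a,b,c,d)$ is dominant and has a finite nonempty fibre over a pair of diagonal matrices with simple spectra. This gives the codimensions in (i) and (ii).

For (iii), note that the spaces of intertwiners from $\Lambda$ to a commuting square-zero pair of size $q$, and in the opposite direction, both have dimension $q$. The space of intertwiners from $R(\lambda)$ to $R(\mu)$ has dimension two if $\lambda=\mu$ and one otherwise. For distinct $\lambda_i$, the centralizer of the pair~\eqref{eq:nil} therefore has dimension
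$$(2k+t+l+m)^2+t+l^2+m^2=\tfrac{n^2}4+t+l^2+m^2.$$
The similarity class determines the $\lambda_i$ up to order. Let $T$ be the closure of the union of all the classes~\eqref{eq:nil} inside the set of pairs with the same two ranks. Then $\dim T=\frac34n^2-l^2-m^2$. By~\eqref{eq:cent} and~\eqref{eq:ranks}, the bundle over $T$ has fibres of dimension $n^2+2l^2+2m^2$. Its projection to $\cN(k,t,l,m)$ is dominant. Every nonempty fibre of the projection has dimension at least two, because $X$ and $Y$ can be rescaled, and Lemma~\ref{lem:uniqueN} provides a fibre of dimension exactly two. Hence
$$\dim\cN(k,t,l,m)=\tfrac74n^2+l^2+m^2-2,$$
as claimed.

It remains to exclude inclusions between the listed varieties. All those in (ii) and (iii) have codimension greater than two, so none of them contains $\cR$. Let $\cZ$ be a variety from (ii) or (iii). Choose $(A,B)\in\cZ$ as in Lemma~\ref{lem:uniqueS} or Lemma~\ref{lem:uniqueN}, in the latter case with distinct $\lambda_1^2,\dots,\lambda_t^2$. Suppose that $(A,B)$ lies in a listed variety $\cZ'$. We show that $\cZ'$ has the same kind and the same parameters as $\cZ$, up to~\eqref{eq:sym}.

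By curve selection, there are $\tilde A,\tilde B\in M_n(\OO)$ which reduce to $A,B$ and have, over $\KK$, a bridge $(\tilde X,\tilde Y)$ of the type which defines $\cZ'$. Rescale $\tilde X$ and $\tilde Y$ so that they have entries in $\OO$ and nonzero reductions. Then $\tilde X^2=\alpha\tilde X$ and $\tilde Y^2=\beta\tilde Y$ with $\alpha,\beta\in\OO$. The reductions are nonzero and singular, hence non-scalar, so they form a bridge for $(A,B)$.

Let $\cZ=\cS(a,b,c,d)$. By Lemma~\ref{lem:uniqueS} the reductions are not nilpotent, so $\alpha$ and $\beta$ are units. The idempotents $\tilde P=\alpha^{-1}\tilde X$ and $\til Q=\beta^{-1}\tilde Y$ reduce to $P$ or $I-P$, and to $Q$ or $I-Q$. An idempotent over $\OO$ has the same rank as its reduction. Applying this to the four products of $\tilde P$ or $I-\tilde P$ with $\tilde Q$ or $I-\tilde Q$, we see that $\cZ'$ is given by one of the quadruples~\eqref{eq:sym}.

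Let $\cZ=\cN(k,t,l,m)$. By Lemma~\ref{lem:uniqueN} we may assume that the reductions are the matrices $X,Y$ of~\eqref{eq:nil}. Lemma~\ref{lem:lift} gives $\alpha=\beta=0$, so $\cZ'=\cN(k',t',l',m')$ for some parameters. The actions of $\tilde A$ on $\im\tilde X$ and on $\KK^n/\Ker\tilde X$ are similar, and $\im\tilde X\subseteq\Ker\tilde X$. So the characteristic polynomial of $\tilde A$ is divisible by the square of a monic polynomial of degree $\rk\tilde X$. By Gauss's lemma, this factorization is defined over $\OO$. Reducing it and using Lemma~\ref{lem:uniqueN}(i), we get $\rk\tilde X\le\rk X$. Since rank cannot increase under reduction, equality holds. The same argument applies to $\tilde Y$. By~\eqref{eq:ranks},
$$l'=l,\qquad m'=m,\qquad 2k'+t'=2k+t.$$
Moreover, $k'=\rk\tilde X\tilde Y\ge k$. By Lemma~\ref{lem:lift}, the pair $(\tilde X,\tilde Y)$ has $t$ pairwise non-similar summands $R(\tilde\lambda_i)$ with $\tilde\lambda_i\ne0$, so $t'\ge t$ by the Krull--Schmidt theorem. Thus $k'=k$ and $t'=t$.
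\end{proof}

\begin{corollary}\label{cor:count}
The variety $\cD_n$ has dimension $2n^2-2$. The number of its irreducible components is $1+\frac14\binom{n-1}3$ for odd $n$, and
$$1+\frac14\binom{n-1}3+\frac{3(n-2)}8+\sum_{1\le k\le (n-4)/4}\binom{n/2-2k}2$$
for even $n$. In particular, $\cD_n$ is irreducible only for $n=3$. The pairs in which both matrices have simple spectrum are dense in $\cD_n$ if and only if $n$ is odd or $n\le6$.
\end{corollary}

\begin{proof}
There are $\binom{n-1}3$ quadruples of positive integers with sum $n$. Each of the three nontrivial symmetries in~\eqref{eq:sym} fixes $\frac n2-1$ of them if $n$ is even, and none if $n$ is odd. The orbit counting formula gives the number of components of kind (ii). For fixed $k$, there are $\binom{n/2-2k}2$ choices of $(t,l,m)$ in (iii).

The components of kinds (i) and (ii) contain pairs with simple spectra. On those of kind (iii), both characteristic polynomials have zero discriminant. Components of kind (iii) exist exactly for even $n\ge8$.
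\end{proof}

Two matrices are at distance at most two exactly when their common centralizer has dimension at least two, and this can be decided by solving linear equations. Distance three is much harder to recognize.

\begin{theorem}\label{thm:np}
Let $\FF$ have characteristic zero. Given $n$ and $A,B\in M_n(\mathbb Q)$, it is NP-hard to decide whether $(A,B)\in\cD_n$. For matrices with $n$ distinct rational eigenvalues, the problem is NP-complete.
\end{theorem}

\begin{proof}
For matrices with distinct rational eigenvalues, a bridge consists, up to scalar multiples, of two sums of spectral idempotents. These have polynomial size, so the restricted problem is in NP.

For hardness we use the partition problem, which is NP-complete~\cite{Karp}. It asks whether positive integers $w_1,\dots,w_n$ with sum $\sigma$ have a subfamily with sum $\sigma/2$. We may assume $n\ge3$. Put $w=(w_1,\dots,w_n)^{\tr}$ and $e=(1,\dots,1)^{\tr}$, and define
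\begin{equation}\label{eq:reflection}
S=I-\tfrac2\sigma\,ew^{\tr},\qquad A=\diag(1,\dots,n),\qquad B=SAS.
\end{equation}
Note that $S^2=I$. For $\Omega\subseteq\{1,\dots,n\}$, let $P_\Omega$ be the corresponding diagonal idempotent. Then $(A,B)\in\cD_n$ if and only if $P_\Theta$ commutes with $Q=SP_\Omega S$ for some nonempty proper subsets $\Theta$ and $\Omega$. Commutation means that $P_\Theta$ preserves both $\im Q$ and $\Ker Q$.

The space $\im Q$ is spanned by the vectors $y_j=e_j-\frac{2w_j}\sigma e$ with $j\in\Omega$, where $e_1,\dots,e_n$ is the standard basis. A vector $y$ lies in $\im Q$ if and only if all its coordinates outside $\Omega$ equal $\frac2\sigma w^{\tr}y$. The coordinates of $y_j$ outside $\Omega$ are nonzero. So $P_\Theta y_j\in\im Q$ forces the complement of $\Omega$ to be contained in $\Theta$ or disjoint from $\Theta$. The same argument for $\Ker Q$ shows that $\Omega$ is contained in $\Theta$ or disjoint from $\Theta$. Replacing $\Theta$ by its complement if necessary, we conclude that $\Theta=\Omega$.

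Now $P_\Omega y_j\in\im Q$ if and only if
$$0=w^{\tr}P_\Omega y_j=w_j\Bigl(1-\frac2\sigma\sum_{i\in\Omega}w_i\Bigr),$$
that is, $\sum_{i\in\Omega}w_i=\sigma/2$. The invariance of $\Ker Q$ gives the same condition for the complement of $\Omega$. Hence $(A,B)\in\cD_n$ exactly when the partition problem has a solution.
\end{proof}

We finish with the small sizes.

\begin{example}
For $n=3,\dots,8$ the variety $\cD_n$ has $1,2,2,5,6,13$ components, respectively. Thus $\cD_3=\cR$, while
$$\cD_4=\cR\cup\cS(1,1,1,1),\qquad \cD_5=\cR\cup\cS(1,1,1,2),$$
where the second components have codimensions four and six. In characteristic zero, the pair~\eqref{eq:reflection} with $w=(1,1,1,1)^{\tr}$ lies in $\cD_4$, and all its bridges consist of matrices of rank two. By Lemma~\ref{lem:R} it belongs to $\cS(1,1,1,1)\setminus\cR$.

For $n=6$, the components other than $\cR$ are $\cS(1,1,1,3)$, $\cS(1,1,2,2)$ and $\cS(1,2,1,2)$, of codimension eight, and $\cS(1,2,2,1)$, of codimension ten.

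The first component of the third kind is $\cN(1,2,0,0)\subseteq\cD_8$, of codimension $18$. It comes from the bridges
$$X=(J\otimes I_2)\oplus J\oplus J,\qquad Y=(I_2\otimes J)\oplus J\oplus\lambda J.$$
If $\lambda\ne0,\pm1$, the pair $(A,B)$ of Lemma~\ref{lem:uniqueN} lies on no other component. It is therefore at distance three, although every pair with simple spectra in some neighbourhood of it is at distance four.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMRR} S.~Akbari, A.~Mohammadian, H.~Radjavi, P.~Raja, \emph{On the diameters of commuting graphs}, Linear Algebra Appl. \textbf{418} (2006), 161--176.

\bibitem{DKO} G.~Dolinar, B.~Kuzma, P.~Oblak, \emph{On maximal distances in a commuting graph}, Electron. J. Linear Algebra \textbf{23} (2012), 243--256; arXiv:1009.5543.

\bibitem{EGMS} M.~Elyze, A.~Guterman, R.~Morrison, K.~\v{S}ivic, \emph{Higher-distance commuting varieties}, Linear Multilinear Algebra \textbf{70} (2022); arXiv:1811.09553.

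\bibitem{Gant} F.~R.~Gantmacher, \emph{The Theory of Matrices}, Vol.~2, Chelsea, New York, 1959.

\bibitem{Ger} M.~Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. \textbf{73} (1961), 324--348.

\bibitem{HR} A.~Heller, I.~Reiner, \emph{Indecomposable representations}, Illinois J. Math. \textbf{5} (1961), 314--323.

\bibitem{Karp} R.~M.~Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations, Plenum, New York, 1972, 85--103.

\bibitem{MT} T.~S.~Motzkin, O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{RRS} C.~Riedtmann, M.~Rutscho, S.~O.~Smal\o, \emph{Irreducible components of module varieties: an example}, J. Algebra \textbf{331} (2011), 130--144.

\bibitem{Semrl} P.~\v{S}emrl, \emph{Non-linear commutativity preserving maps}, Acta Sci. Math. (Szeged) \textbf{71} (2005), 781--819.

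\end{thebibliography}

\end{document}
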